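\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\HA}{{\sf HA}}
\newcommand{\PA}{{\sf PA}}
\newcommand{\MP}{{\sf MP}}
\newcommand{\RFN}{{\sf RFN}}
\newcommand{\Ax}{{\sf Ax}}
\newcommand{\df}{{\sf def}}
\newcommand{\Lin}{\mathfrak H}
\newcommand{\alg}{\mathfrak A}
\newcommand{\tupel}[1]{\langle #1\rangle}

\title[The Lindenbaum Algebra of Heyting Arithmetic]
{The Lindenbaum Algebra of Heyting Arithmetic\\ \emph{\small or}\\
What Small Axioms Can Define}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of the first-order theory of the Lindenbaum algebra
of Heyting Arithmetic, and of each level of its quantifier hierarchy. The level
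with one block of quantifiers was known to be decidable. We show that, for every
$n\geq 2$, the level with $n$ blocks, the first existential, is
$\Sigma^0_{n+1}$-complete. So the $\forall\exists$-theory is
$\Pi^0_3$-complete, and the full theory is equivalent to true arithmetic. This
answers a question of Beklemishev and Visser. The bounds for $n\geq 2$ also hold
in the presence of Markov's Principle and of uniform reflection.
\end{abstract}

\maketitle

\section{Introduction}
How much can one say about an arithmetical theory using only the propositional
connectives and quantifiers over sentences? In the classical case, very little.
The Lindenbaum algebra of Peano Arithmetic $\PA$ is the countable atomless
Boolean algebra, and its first-order theory is decidable. The Lindenbaum algebra
$\Lin_\HA$ of Heyting Arithmetic is a Heyting algebra, and it remembers more.
Its universal theory consists, in effect, of the admissible propositional rules
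of $\HA$, and is decidable by theorems of Rybakov \cite{ryb84} and Visser
\cite{vis99}. Is its full first-order theory decidable? If not, which fragments
are? These questions are among the problems on Lindenbaum Heyting algebras
collected by Beklemishev and Visser in \cite{bv06}.

We answer the first question, and we answer the second for all levels of the
quantifier hierarchy. Call a prenex sentence $\exists_n$ if it has at most $n$
alternating blocks of quantifiers, starting with an existential block. We define
$\forall_n$ dually. The outcome for $\Lin_\HA$ is as follows.
\[
\begin{tabular}{|l||l|l|} \hline
fragment & complexity & reference \\ \hline\hline
$\exists_1$, $\forall_1$ & decidable & \cite{ryb84}, \cite{vis99} \\ \hline
$\exists_n$, for $n\geq 2$ & $\Sigma^0_{n+1}$-complete & Theorem~\ref{main} \\ \hline
$\forall_n$, for $n\geq 2$ & $\Pi^0_{n+1}$-complete & Theorem~\ref{main} \\ \hline
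all sentences & equivalent to true arithmetic & Theorem~\ref{main} \\ \hline
\end{tabular}
\]
Thus, from the first alternation on, each level is as complex as it can be in a
recursively enumerable algebra.

Our starting point is the notion of smallness from Visser's paper on the
absorption law \cite{vis21}. There, a number $x$ is \emph{small} if the
$\Sigma^0_1$-sentences with proofs below $x$ are true, and one studies
provability from the small axioms. No axiom is lost in this way, since every
numeral is provably small. Still, the theory cannot exclude that smallness gives
out somewhere. The resulting predicate satisfies the Kreisel Condition: it
numerates exactly the theorems.

We apply this idea to the axioms of a recursively enumerable
\emph{propositional} theory $\Gamma$, translated into arithmetic. We form a
single sentence $D$ which says that some number is not small and that the
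translated axioms hold up to that number. Over $\HA+D$, the translation
satisfies the Kreisel Condition for $\Gamma$, so we obtain a copy of the algebra
of $\Gamma$. Moreover, the witness of $D$ cannot be standard, so $D$ is never
forced at a node of a Kripke model that carries the standard numbers. From this
second property we derive that the copy, and every recursively enumerable
relation on it, is definable in $\Lin_\HA$ by a fixed system of equations with
parameters. The complexity bounds follow from that definability theorem.

\subsection{Historical Note}
The closest earlier results concern classical theories with extra structure.
Shavrukov proved that the first-order theory of the diagonalizable algebra of
$\PA$ is undecidable \cite{sha97}, and that the theories of the lattices of
$\Sigma^0_n$-sentences are not arithmetical \cite{sha10}. On the other hand, the
$\forall\exists$-theory of the lattice of $\Sigma^0_1$-sentences of $\PA$ is
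decidable, by a result of Lindstr\"om and Shavrukov \cite{ls08}. For free
algebras, undecidability was proved by Rybakov \cite{ryb85} in the Heyting case
and by Artemov and Beklemishev \cite{ab93} in the diagonalizable case. It may
well be that the bare undecidability of the theory of $\Lin_\HA$ can be extracted
from the methods of \cite{ryb85} or \cite{sha10}. We know of no published lower
bound for this theory or for any of its fragments.

De Jongh and Visser \cite{djv96} embedded every recursively enumerable Heyting
algebra with the disjunction property in the Lindenbaum algebra of the theory
$\HA^\ast$. Our Theorem~\ref{embed} is a relative of their result. The decisive
further step for us is the definability of the image.

Several of our tools are borrowed. Visser credits the slow provability predicate
of \cite{vis21} to Fedor Pakhomov. We use the notion of smallness behind it, but
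not the absorption law itself. Slow provability was applied to $\HA$ before in
\cite{vz19}. Fixed points that react to the first failure of reflection are
familiar from the theory of partial conservativity, see \cite{gua79} and
\cite[Chapter 5]{lin03}. Lemma~\ref{pointer} is a variant of the flexible
formulas of Mostowski \cite{mos61} and Kripke \cite{kri62}. The gluing of Kripke
models is due to Smory\'nski \cite{smo73}, and Lemma~\ref{dejongh} is a uniform
version of his proof of de Jongh's Theorem. Lemma~\ref{standard} adapts the usual
proof of Tennenbaum's Theorem.

\subsection{Prerequisites}
We use the Fixed Point Lemma, the Kripke completeness of intuitionistic predicate
logic, the completeness of intuitionistic propositional logic for finite trees,
and basic facts about the arithmetical hierarchy. Apart from the remark on
$\forall_1$-sentences, everything else is proved here.

\subsection{Overview of the Paper}
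Section~\ref{basics} fixes notation and the class of theories that we treat. In
Section~\ref{smallax}, we construct the sentence $D$. In Section~\ref{defin}, we
prove the definability theorem. Section~\ref{stand} contains a lemma of pure
recursion theory, which lets a universal sentence recognize the standard numbers.
The parts are put together in Section~\ref{appl}.

\section{Basic Conventions, Notations, Definitions}\label{basics}

\subsection{Theories}
We give $\HA$ a symbol for each primitive recursive function. So, modulo $\HA$,
the quantifier-free formulas are decidable and closed under bounded
quantification. A $\Sigma^0_1$-formula is an existentially quantified
quantifier-free formula. A \emph{theory} is a recursively enumerable (r.e.)
extension of $\HA$ in the same language. We write $T^{\sf c}$ for $T$ with
classical logic. For each theory, we fix a primitive recursive proof relation. We
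will only need that this relation is correct in the standard model $\mathbb N$.
We identify syntactic objects with their codes, and numbers with their numerals.

Markov's Principle $\MP$ is the scheme
$(\forall x\,(A\vee\neg A)\wedge\neg\neg\exists x\,A)\to\exists x\,A$. The
uniform reflection scheme for $T$ is $\RFN(T)$.

\subsection{Algebras}
The Lindenbaum algebra $\Lin_T$ consists of the sentences modulo $T$-provable
equivalence, with the operations $\wedge,\vee,\to,\bot,\top$. We do not
distinguish a sentence from its class. With $T$ given by the context, we write:
\begin{itemize}
\item $A\leq B$ for $T\vdash A\to B$;
\item $A\leq_D B$ for $T\vdash (D\wedge A)\to B$;
\item $A=_D B$ for $A\leq_D B$ and $B\leq_D A$.
\end{itemize}
Each of these is expressed by an equation in $\Lin_T$. The quotient of $\Lin_T$ by
$=_D$ is $\Lin_{T+D}$.

An \emph{r.e.\ Heyting algebra} is a Heyting algebra together with a surjective
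coding of its elements by the natural numbers, such that the operations are
recursive on codes and equality is r.e.\ on codes. A relation on the algebra is
r.e.\ if it is r.e.\ on codes. Clearly, $\Lin_T$ is r.e., and finite products of
r.e.\ algebras are r.e. An algebra is \emph{non-trivial} if $\bot\neq\top$.

By an \emph{embedding} we mean an injective map that preserves $\wedge$, $\vee$
and $\to$. It then preserves $\top$, and it preserves and reflects the ordering.
We do \emph{not} ask that it preserve $\bot$.

\subsection{Kripke Models}
Our Kripke models are rooted. The word `above' includes equality. Each node of a
model of $\HA$ carries a classical structure, and a quantifier-free formula is
forced at the node iff it is true in that structure. At a leaf, forcing is
classical truth for all formulas. A node is \emph{standard} if its structure is
$\mathbb N$.

Let $\mathcal F$ be a, possibly empty, family of Kripke models of $\HA$. We form
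$\mathcal F^+$ by taking the disjoint union of the members of $\mathcal F$, adding
one isolated standard leaf, and putting a new standard root below everything. We
call $T$ a \emph{Smory\'nski theory} if $\mathcal F^+$ forces $T$ whenever all
members of $\mathcal F$ do. Looking at the leaf of $\varnothing^+$, we see that a
Smory\'nski theory is true in $\mathbb N$. The following facts go back to
\cite{smo73}.

\begin{lemma}\label{examples}
$\HA$ and $\HA+\MP$ are Smory\'nski theories. If $T$ is a Smory\'nski theory, then
so is $T+\RFN(T)$.
\end{lemma}

\begin{proof}
The axioms hold in the members of $\mathcal F$ by assumption, and at the new leaf
since they are true. So we only have to look at the root.

Suppose the root forces $A(0)$ and $\forall x\,(A(x)\to A(x+1))$. Then it forces
each $A(n)$. The other nodes force $\forall x\,A(x)$ by the induction axiom.
Hence, the root forces $\forall x\,A(x)$.

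Suppose the root forces $\forall x\,(A\vee\neg A)$ and $\neg\neg\exists x\,A$. The
new leaf forces $A(n)$ for some $n$. So the root does not force $\neg A(n)$, and,
therefore, it forces $A(n)$.

Suppose the root forces that $A(n)$ is provable in $T$. Then $A(n)$ really is
provable in $T$. So it is forced, since $\mathcal F^+$ forces $T$.
\end{proof}

\noindent
\emph{For the rest of the paper, $T$ is a fixed Smory\'nski theory.}

\section{The Small Axioms of a Propositional Theory}\label{smallax}
In this section, we embed a given r.e.\ Heyting algebra in $\Lin_{T+D}$, for a
sentence $D$ that cannot hold at a standard node. We first need a translation of
propositional logic that is faithful in the presence of any true
$\Pi^0_1$-sentence. The reason is that `$k$ is not small' will be $\Pi^0_1$.

\subsection{Pointers}
By the Fixed Point Lemma, we find a formula $P(x)$ that fits the following
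description. A \emph{claim} is a triple $\tupel{n,S,p}$, where $S$ is a
$\Sigma^0_1$-sentence and $p$ is a $T^{\sf c}$-proof of $P(n)\to S$. The claim
\emph{fails} if $S$ is not true, in the sense of the usual
$\Sigma^0_1$-truth predicate. The formula $P(x)$ says, provably in $\PA$, that
there is a failing claim and that the least one has first component $x$. We put
$O:=\forall x\,\neg P(x)$.

\begin{lemma}\label{pointer}
\begin{enumerate}[i.]
\item $\PA\vdash (P(x)\wedge P(y))\to x=y$.
\item $O$ is true in $\mathbb N$.
\item For each $n$ and each true $\Pi^0_1$-sentence $Q$, the theory
$T^{\sf c}+Q+P(n)$ is consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is immediate. Suppose that some claim fails in $\mathbb N$, and let
$\tupel{n,S,p}$ be the least one. Then $P(n)$ is true. Since $T^{\sf c}$ is true
and proves $P(n)\to S$, the sentence $S$ is true. This is a contradiction. So no
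claim fails, which gives (ii). If $T^{\sf c}+Q+P(n)$ were inconsistent, we would
get a failing claim by taking for $S$ the $\Sigma^0_1$-form of $\neg Q$. This
gives (iii).
\end{proof}

\subsection{The Translation}
We let $\phi,\psi$ range over propositional formulas in the atoms
$p_0,p_1,\dots$. A \emph{branching model} is a propositional Kripke model on a
finite tree, in which each node that is not a leaf has at least two immediate
successors, and in which only finitely many atoms are forced anywhere. Branching
models are coded by numbers, and their forcing relation is primitive recursive.
If $\phi$ does not follow intuitionistically from a finite set of formulas, then
some branching model forces that set and not $\phi$. To see this, take a
countermodel on a finite tree and duplicate subtrees.

We define an arithmetical formula $\alpha(x)$. Here $M$ ranges over branching
models, $w$ over the nodes of $M$, and $\ell$ over the leaves of $M$.
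\[
\alpha(x)\;:=\;O\vee\exists M\,\exists w\,\bigl(w\Vdash_M x\,\wedge\,
\neg\neg\,(O\vee\exists\ell\,(\ell\text{ is above }w\wedge
P(\tupel{M,\ell})))\bigr).
\]

\begin{lemma}\label{dejongh}
Let $M$ be a branching model and let $Q$ be a true $\Pi^0_1$-sentence. There is a
Kripke model $M^\ast$ of $T+Q$, whose frame is that of $M$ with some extra leaves,
such that, for all $\phi$:
\begin{enumerate}[a.]
\item the extra leaves force $\alpha(\phi)$;
\item a node $w$ of $M$ forces $\alpha(\phi)$ in $M^\ast$ iff $w\Vdash_M\phi$.
\end{enumerate}
Consequently, $M^\ast$ forces
$\alpha(\phi\circ\psi)\leftrightarrow(\alpha(\phi)\circ\alpha(\psi))$, for
${\circ}\in\{\wedge,\vee,\to\}$.
\end{lemma}

\begin{proof}
At each leaf $\ell$ of $M$, we put a classical model $N_\ell$ of
$T^{\sf c}+Q+P(\tupel{M,\ell})$. This is possible by Lemma~\ref{pointer}(iii). We
then work down the tree, applying $\mathcal F\mapsto\mathcal F^+$ at each
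remaining node. The result $M^\ast$ forces $T$. It forces $Q$, since $Q$ is true
in the structure of each node. The extra leaves are standard, so they force $O$.
This gives (a).

We prove (b). Since $O$ is false in each $N_\ell$, the node $w$ does not force
$O$. In a finite frame, $w$ forces $\neg\neg B$ iff $B$ is true at all leaves
above $w$. So $w$ forces $\alpha(\phi)$ iff there are $M'$ and $w'$ in the
structure of $w$ such that $w'\Vdash_{M'}\phi$ holds in that structure and, for
each leaf $\ell$ of $M$ above $w$,
\[
N_\ell\models\exists\ell'\,(\ell'\text{ is a leaf of $M'$ above }w'\wedge
P(\tupel{M',\ell'})).
\]
By Lemma~\ref{pointer}(i), the displayed condition means that $M'=M$ and that
$\ell$ is above $w'$. Thus, $w$ forces $\alpha(\phi)$ iff there is a node $w'$ of
$M$ such that $w'\Vdash_M\phi$ and every leaf of $M$ above $w$ is above $w'$. In
a branching tree, the last condition holds iff $w$ is above $w'$. Now (b) follows
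by persistence.

The final assertion is immediate from (a) and (b). In the case of implication,
note that an extra leaf cannot refute $\alpha(\phi)\to\alpha(\psi)$.
\end{proof}

\subsection{The Construction}
Let $\alg$ be an r.e.\ Heyting algebra. We evaluate propositional formulas in
$\alg$ by reading $p_a$ as the element with code $a$. Let $\Gamma$ be the set of
formulas with value $\top$. It is r.e.\ and closed under intuitionistic
consequence. We fix a primitive recursive enumeration $\gamma_0,\gamma_1,\dots$ of
$\Gamma$.

Let $\Ax(k)$ be the arithmetical formula, with $k$ free, that is the conjunction
of:
\begin{itemize}
\item $\forall\phi,\psi\leq k\;
(\alpha(\phi\circ\psi)\leftrightarrow(\alpha(\phi)\circ\alpha(\psi)))$, for
${\circ}\in\{\wedge,\vee,\to\}$;
\item $\forall i\leq k\;\alpha(\gamma_i)$.
\end{itemize}
By the Fixed Point Lemma, we find a sentence $D$ such that
\[
\HA\vdash D\leftrightarrow\exists k\,(\neg\,\mathcal S(k)\wedge\Ax(k)),
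\]
where
\[
\mathcal S(k)\;:=\;\exists z\,\forall p,\phi\leq k\;
\bigl({\sf proof}_T(p,D\to\alpha(\phi))\to\exists i\leq z\;\gamma_i=\phi\bigr).
\]
We say that $k$ is \emph{small} if $\mathcal S(k)$. We may read a proof of
$D\to\alpha(\phi)$ as vouching for the $\Sigma^0_1$-statement $\phi\in\Gamma$.
Then $k$ is small iff everything that is vouched for up to $k$ is true. As in
\cite{vis21}, smallness is $\Sigma^0_1$ and is provably downward closed.

\begin{lemma}\label{allsmall}
Every natural number is small. Hence, $\HA\vdash\mathcal S(n)$, for each $n$.
\end{lemma}

\begin{proof}
Suppose $k$ is not small. Then there is a $\phi\notin\Gamma$ with
$T\vdash D\to\alpha(\phi)$. Since $\phi$ does not follow from
$\gamma_0,\dots,\gamma_k$, there is a branching model $M$ whose root forces these
formulas and not $\phi$. We apply Lemma~\ref{dejongh}, taking for $Q$ the
$\Pi^0_1$-form of the true sentence $\neg\,\mathcal S(k)$.

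Over $\HA$, the sentence $\Ax(k)$ is equivalent to the conjunction of its finitely
many numerical instances. All of these are forced in $M^\ast$. So $M^\ast$ forces
$\neg\,\mathcal S(k)\wedge\Ax(k)$ and, hence, $D$. As $M^\ast$ is a model of $T$,
its root forces $\alpha(\phi)$. This contradicts Lemma~\ref{dejongh}(b).

The second assertion follows by $\Sigma^0_1$-completeness.
\end{proof}

\begin{lemma}[The Kreisel Condition]\label{kreisel}
We have $T+D\vdash\Ax(n)$, for each $n$. Moreover, $T+D\vdash\alpha(\phi)$ iff
$\phi\in\Gamma$.
\end{lemma}

\begin{proof}
We reason in $T+D$. Let $k$ witness $D$. We have $\mathcal S(n)$ by
Lemma~\ref{allsmall}. Since smallness is downward closed, $k>n$. So $\Ax(n)$
follows from $\Ax(k)$.

This proves the first assertion, and with it $T+D\vdash\alpha(\gamma_n)$, for all
$n$. Conversely, let $p$ be a $T$-proof of $D\to\alpha(\phi)$. Since
$\max(p,\phi)$ is small, we have $\phi\in\Gamma$.
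\end{proof}

\noindent
The next theorem records all that we will need from this section.

\begin{theorem}\label{embed}
For each r.e.\ Heyting algebra $\alg$, there are a sentence $D$ and a formula
$I(x)$ such that:
\begin{enumerate}[a.]
\item the map that sends the element with code $a$ to $I(a)$ is a well-defined
embedding of $\alg$ in $\Lin_{T+D}$;
\item no standard node of a Kripke model of $T$ forces $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{kreisel}, the translation $\alpha$ commutes with $\wedge$, $\vee$
and $\to$ modulo $=_D$. Hence, $\alpha(\phi)\leq_D\alpha(\psi)$ iff
$T+D\vdash\alpha(\phi\to\psi)$, which holds iff $(\phi\to\psi)\in\Gamma$. It
follows that sending the value of $\phi$ to $\alpha(\phi)$ is a well-defined
embedding. So (a) holds for $I(x):=\alpha(p_x)$.

A standard node that forces $D$ forces $\neg\,\mathcal S(n)$, for some natural
number $n$. This is impossible by Lemma~\ref{allsmall}. So we have (b).
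\end{proof}

\section{Definability by Equations}\label{defin}
In this section, we show that the r.e.\ subsets of an embedded algebra are
definable. The idea is simple. If $T+A$ has the numerical existence property,
then the single inequality $A\leq\exists y\,B(y)$ says that $A\leq B(n)$, for some
$n$. There are two difficulties. An arbitrary $A$ need not have the existence
property, and we want equality rather than an upper bound. Both are overcome by
passing from $A$ to a suitable term in $A$ and $D$.

\subsection{A Term with the Existence Property}
We define:
\[
\pi_d(v,u)\;:=\;(d\to v)\wedge((d\to u)\to(d\vee\neg d)).
\]
The value of $\pi_d(v,u)$ does not change if we replace $v$ and $u$ by
$=_d$-equivalent elements. Also, $d\wedge v\leq\pi_d(v,u)$. In the next two
lemmas, $D$ is any sentence with property (b) of Theorem~\ref{embed}.

\begin{lemma}\label{glue}
Suppose all members of $\mathcal F$ force $T+\pi_D(V,U)$, and the root of some
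member forces $D$ but not $U$. Then $\mathcal F^+$ forces $T+\pi_D(V,U)$.
\end{lemma}

\begin{proof}
The model $\mathcal F^+$ forces $T$. The new leaf is standard, so it forces
$\neg D$ and, hence, $\pi_D(V,U)$. Thus, both conjuncts of $\pi_D(V,U)$ hold at
all nodes other than the root. The root forces neither antecedent. It does not
force $D$, since it is standard, and it does not force $D\to U$, by our
assumption. So it forces both conjuncts as well.
\end{proof}

\begin{lemma}\label{exist}
Suppose $V\not\leq_D U$.
\begin{enumerate}[i.]
\item The theory $T+\pi_D(V,U)$ is consistent. If it proves a sentence
$\exists y\,B(y)$, then it proves $B(n)$, for some $n$.
\item If $\pi_D(V,U)\leq\pi_D(V',U')$, then $V\leq_D V'$ and $V\wedge U'\leq_D U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i). Let $\mathcal K$ be a model of $T+D+V$ whose root does not force
$U$. It forces $\pi_D(V,U)$, which gives consistency. Suppose that no $B(n)$ is
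provable. For each $n$, let $\mathcal K_n$ be a model of $T+\pi_D(V,U)$ whose root
does not force $B(n)$. By Lemma~\ref{glue}, the model
$\{\mathcal K,\mathcal K_0,\mathcal K_1,\dots\}^+$ forces $T+\pi_D(V,U)$. Its root
is standard and forces no $B(n)$. So $\exists y\,B(y)$ is not provable.

We prove (ii). We have $D\wedge V\leq\pi_D(V,U)\leq(D\to V')$, so $V\leq_D V'$.
Suppose $V\wedge U'\not\leq_D U$. Let $\mathcal K$ be a model of $T+D+V+U'$ whose
root does not force $U$. By Lemma~\ref{glue}, the model $\{\mathcal K\}^+$ forces
$T+\pi_D(V,U)$. The nodes that force $D$ are precisely those of $\mathcal K$. So
the new root forces $D\to U'$, but it forces neither $D$ nor $\neg D$. Hence, it
does not force $\pi_D(V',U')$, contrary to our assumption.
\end{proof}

\subsection{The Definability Theorem}
Let $\df(x;d,r,r',e,e')$ be the conjunction of the following three equations.
\begin{enumerate}[{\sf D}1.]
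\item $r\wedge r'\leq_d x$
\item $\pi_d(r\to x,\;r'\wedge x)\leq e$
\item $\pi_d(r'\to x,\;r\wedge x)\leq e'$
\end{enumerate}
The role of $r$ and $r'$ is to provide two copies of the algebra. Equation
{\sf D}2 will bound $x$ from above in the first copy and from below in the second,
\emph{by the same element}. Equation {\sf D}3 does the opposite. Together they
leave no room.

\begin{theorem}\label{sets}
Let $\alg$ be a non-trivial r.e.\ Heyting algebra. There are sentences $D,R,R'$
and an embedding $j$ of $\alg$ in $\Lin_{T+D}$ with the following property. For
each r.e.\ set $X\subseteq\alg$, there are sentences $E,E'$ such that, for all
sentences $A$,
\[
\Lin_T\models\df(A;D,R,R',E,E')\quad\text{iff}\quad
A=_D j(a),\text{ for some }a\in X.
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{embed} to $\alg\times\alg$. This gives $D$ and an embedding
$i$. We put $R:=i(\top,\bot)$, $R':=i(\bot,\top)$ and $j(a):=i(a,a)$. By
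Theorem~\ref{embed}(a), there is a formula $J(y)$ such that $J(n)$ represents
$j(a)$ whenever $n$ is a code of $a$. Since $i$ is an embedding, we have:
\begin{itemize}
\item $R\vee R'=_D\top$, and $R\wedge R'\leq_D j(a)$ for all $a$;
\item $R\not\leq_D R'$ and $R'\not\leq_D R$;
\item $R\wedge j(a)\leq_D j(b)$ iff $a\leq b$, and the same holds for $R'$.
\end{itemize}
Let $\exists z\,X_0(y,z)$ be a $\Sigma^0_1$-definition of the set of codes of
members of $X$. We take:
\begin{align*}
E &:= \exists y\,\exists z\,\bigl(X_0(y,z)\wedge
       \pi_D(R\to J(y),\,R'\wedge J(y))\bigr),\\
E' &:= \exists y\,\exists z\,\bigl(X_0(y,z)\wedge
       \pi_D(R'\to J(y),\,R\wedge J(y))\bigr).
\end{align*}
If $A=_D j(a)$ and $a\in X$, then $A$ clearly satisfies the three equations.
Conversely, suppose that $A$ satisfies them. We claim:
\begin{enumerate}[(1)]
\item if $A\neq_D R'$, then, for some $a\in X$, we have $R\wedge A\leq_D j(a)$
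and $R'\wedge j(a)\leq_D A$;
\item if $A\neq_D R$, then, for some $b\in X$, we have $R'\wedge A\leq_D j(b)$
and $R\wedge j(b)\leq_D A$.
\end{enumerate}
By symmetry, it suffices to prove (1). Let $V:=(R\to A)$ and $U:=(R'\wedge A)$. We
have $A\leq V$ and, by {\sf D}1, $R'\leq_D V$. If $V\leq_D U$, it follows that
$A\leq_D R'$ and $R'\leq_D A$, contrary to the hypothesis of (1). So
$V\not\leq_D U$, and Lemma~\ref{exist} applies.

By {\sf D}2 and two applications of Lemma~\ref{exist}(i), there are $n$ and $m$
such that
\[
T+\pi_D(V,U)\vdash X_0(n,m)\wedge\pi_D(R\to J(n),\,R'\wedge J(n)).
\]
This theory is consistent, so $X_0(n,m)$ is true and $n$ codes some $a\in X$. By
Lemma~\ref{exist}(ii), we find
\[
A\leq V\leq_D(R\to j(a))\quad\text{and}\quad
R'\wedge j(a)\leq_D V\wedge R'\wedge j(a)\leq_D U\leq A.
\]
This proves (1).

Suppose $A=_D R'$. Then $A\neq_D R$, so (2) gives a $b$ with $R'\leq_D j(b)$ and
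$R\wedge j(b)\leq_D R'$. The first inequality implies $b=\top$. The second then
says $R\leq_D R'$, which is false. So $A\neq_D R'$. Symmetrically, $A\neq_D R$.

Thus, we have both $a$ as in (1) and $b$ as in (2). We obtain
\[
R\wedge j(b)\leq_D R\wedge A\leq_D j(a)\quad\text{and}\quad
R'\wedge j(a)\leq_D R'\wedge A\leq_D j(b).
\]
Hence, $b\leq a$ and $a\leq b$. The same inequalities now give
$R\wedge A=_D R\wedge j(a)$ and $R'\wedge A=_D R'\wedge j(a)$. Since
$R\vee R'=_D\top$, we conclude $A=_D j(a)$.
\end{proof}

\noindent
We pass from sets to relations. For $m\geq 1$, let $\vec q$ be the list of
variables $d,r,r',f,f',c_1,\dots,c_m$. We take
$\df_m(x_1,\dots,x_m;\vec q,e,e')$ to be the conjunction of:
\begin{itemize}
\item $\df(x_i;d,r,r',f,f')$, for $i=1,\dots,m$;
\item $\df((c_1\wedge x_1)\vee\dots\vee(c_m\wedge x_m);d,r,r',e,e')$.
\end{itemize}

\begin{corollary}\label{relations}
\begin{enumerate}[i.]
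\item For arbitrary values of the parameters, the relation that $\df_m$ defines in
$\Lin_T$ is r.e.\ and is invariant under $=_d$.
\item Let $\alg$ be a non-trivial r.e.\ Heyting algebra. There are values for
$\vec q$, with $d=D$ say, and an embedding $h$ of $\alg$ in $\Lin_{T+D}$, with the
following property. For each r.e.\ $X\subseteq\alg^m$, there are values for $e,e'$
such that $\df_m$ defines the image of $X$ under $h$, modulo $=_D$.
\end{enumerate}
\end{corollary}

\begin{proof}
The formula $\df_m$ is a conjunction of equations, and each of these is invariant
under $=_d$ in the $x_i$. This gives (i).

For (ii), we apply Theorem~\ref{sets} to $\alg^m$ and obtain an embedding $j$. We
put $h(a):=j(a,\dots,a)$. We choose $f,f'$ for the diagonal of $\alg^m$, which is
r.e., and $e,e'$ for $X$. We let $c_i$ be the $j$-image of the tuple that has
$\top$ in place $i$ and $\bot$ elsewhere. Then the first $m$ conjuncts say that
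each $x_i$ is, modulo $=_D$, of the form $h(a_i)$. In that case,
$\bigvee_i(c_i\wedge x_i)=_D j(a_1,\dots,a_m)$. So the last conjunct says that
$(a_1,\dots,a_m)\in X$.
\end{proof}

\begin{remark}
No disjunction property is required of $\alg$. For example, $\alg$ may be the
Lindenbaum algebra of any consistent r.e.\ theory, classical or constructive. All
these algebras are defined in $\Lin_\HA$ by one and the same system of equations.
\end{remark}

\section{Recognizing the Standard Numbers}\label{stand}
Whatever parameters we choose, the structures defined by $\df_m$ are recursively
enumerable. In this section, we show that, among such structures, a universal
sentence suffices to single out the standard numbers with a given r.e.\ relation.

We consider finite signatures with a constant $0$, a unary function symbol
${\sf s}$, and predicate symbols. We write $\underline n$ for ${\sf s}^n0$. A
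structure is \emph{r.e.} if its elements are named, possibly with repetitions, by
an r.e.\ set of codes, in such a way that ${\sf s}$ is recursive on codes and the
predicates are r.e.\ on codes.

\begin{lemma}\label{standard}
From an index of an r.e.\ relation $K\subseteq\omega^k$, we can compute a
universal sentence $\Omega_K$, in a signature that contains a symbol for $K$, such
that:
\begin{enumerate}[a.]
\item $\Omega_K$ holds in an expansion of $(\omega,0,{\sf s},K)$ by r.e.\
relations;
\item in every r.e.\ model of $\Omega_K$, each element is the value of a numeral,
and $K(\underline n_1,\dots,\underline n_k)$ holds iff $(n_1,\dots,n_k)\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We fix disjoint, recursively inseparable r.e.\ sets $Z_0$ and $Z_1$. We choose
primitive recursive relations $W_0$, $W_1$, $K^+$ such that $z\in Z_i$ iff
$\exists t\,W_i(z,t)$, and $\vec x\in K$ iff $\exists t\,K^+(\vec x,t)$. Let $K^-$
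be the complement of $K^+$.

For a primitive recursive relation, there is a finite set of true universal
sentences that implies all its true numerical instances. To obtain it, take a
primitive recursive definition of the characteristic function, introduce a
predicate for the graph of each function in the definition, and write the
defining equations as implications between these predicates.

The sentence $\Omega_K$ is the universal closure of the conjunction of the
following formulas. Here $L$, $B$ and the $Y^C_i$ are new predicate symbols.
\begin{enumerate}[1.]
\item The sentences just described, for $W_0$, $W_1$, $K^+$ and $K^-$.
\item $L(0,x)$, and $L(t,x)\to(t=x\vee L({\sf s}t,x))$.
\item $K^+(\vec x,t)\to K(\vec x\,)$, and $K(\vec x\,)\to B(0,\vec x\,)$, and
$(B(t,\vec x\,)\wedge K^-(\vec x,t))\to B({\sf s}t,\vec x\,)$.
\item For $C\in\{L,B\}$ and $i\in\{0,1\}$, with $\vec y$ of the appropriate length:
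\begin{gather*}
(C(t,\vec y\,)\wedge W_i(z,t))\to Y^C_i(z,\vec y\,),\\
C(0,\vec y\,)\to(Y^C_0(z,\vec y\,)\leftrightarrow\neg\,Y^C_1(z,\vec y\,)).
\end{gather*}
\end{enumerate}

We prove (a). Let $L(t,x)$ mean $t\leq x$. Let $B(t,\vec x\,)$ mean that
$\vec x\in K$ and that $t$ is at most the least $t'$ with $K^+(\vec x,t')$. Let
$Y^C_0(z,\vec y\,)$ mean $\exists t\,(C(t,\vec y\,)\wedge W_0(z,t))$, and let
$Y^C_1(z,\vec y\,)$ mean $C(0,\vec y\,)\wedge\neg\,Y^C_0(z,\vec y\,)$. Once we have
seen that $C(0,\vec y\,)$, we can compute the finite set
$\{t\mid C(t,\vec y\,)\}$. So all these relations are r.e. The axioms are
immediate. For the first formula of (4) with $i=1$, we use that $Z_0$ and $Z_1$
are disjoint.

We prove (b). Consider an r.e.\ model of $\Omega_K$ and let $C\in\{L,B\}$. We
claim:
\[
(\dag)\quad\text{there is no $\vec y$ such that $C(\underline t,\vec y\,)$ holds
for all $t\in\omega$.}
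\]
Suppose there is such a $\vec y$. By (1) and (4), the two sets
$\{z\in\omega\mid Y^C_i(\underline z,\vec y\,)\}$ are complementary, and they
contain $Z_0$ and $Z_1$, respectively. Both are r.e., since the model is r.e. This
contradicts the inseparability of $Z_0$ and $Z_1$.

If $x$ is not the value of a numeral, then (2) gives $L(\underline t,x)$ for all
$t$, contradicting (\dag). If $\vec n\in K$, then $K$ holds of the corresponding
numerals by (1) and (3). Finally, suppose that $K$ holds of these numerals,
although $\vec n\notin K$. Then $K^-(\vec n,t)$ is true for all $t$. So (1) and
(3) give $B(\underline t,\underline n_1,\dots,\underline n_k)$ for all $t$, again
contradicting (\dag).
\end{proof}

\section{The Application}\label{appl}
We are ready to compute the complexity of the fragments. One point needs care. We
cannot afford an existential quantifier to say that each number has a successor.
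So the successor has to be given by Heyting terms.

\subsection{A Successor Term}
We use the Rieger--Nishimura ladder \cite{nis60}. Let $\mathfrak R$ be the free
Heyting algebra on one generator $g$. It is non-trivial and r.e. We define:
\[
(v_0,u_0):=(g,\bot),\qquad(v_{n+1},u_{n+1}):=(v_n\to u_n,\;v_n\vee u_n).
\]

\begin{lemma}\label{ladder}
The pairs $(v_n,u_n)$ are pairwise distinct.
\end{lemma}

\begin{proof}
Consider the Kripke frame, this time without a root, on $w_0,w_1,\dots$, where
$w_m$ is strictly above $w_n$ iff $m\leq n-2$. Let $g$ be forced at $w_0$ only. We
claim that $w_m$ forces $u_n$ iff $m<n$, and that $w_m$ forces $v_n$ iff $m=n$ or
$m\leq n-2$. This is clear for $n=0$. Suppose it holds for $n$. Then $w_m$ forces
$v_n\vee u_n$ iff $m\leq n$. The only node that forces $v_n$ and not $u_n$ is
$w_n$. So $w_m$ forces $v_n\to u_n$ iff $w_n$ is not above $w_m$, that is, iff
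$m=n+1$ or $m\leq n-1$. This proves the claim, and the lemma follows.
\end{proof}

\subsection{The Reduction}
Let $K$ be an r.e.\ relation. A \emph{$K$-sentence} is a first-order sentence
whose atomic formulas all consist of $K$ applied to variables and numerals.

\begin{lemma}\label{reduction}
From an index of $K$ and a $K$-sentence $\theta$, we can compute a sentence
$\theta^\dagger$ of the language of Heyting algebras such that
$(\omega,K)\models\theta$ iff $\Lin_T\models\theta^\dagger$. If $n\geq 2$ and
$\theta$ is $\exists_n$, then we can take $\theta^\dagger$ to be $\exists_n$.
\end{lemma}

\begin{proof}
Let $m$ be twice the maximal arity of a predicate of $\Omega_K$. When we give
fewer than $m$ arguments to $\df_m$, we understand that the last one is repeated.
Our parameters are $\vec q$, two variables $z_1,z_2$, a pair $e,e'$, and a pair
$e_C,e'_C$ for each predicate symbol $C$ of $\Omega_K$. We define a translation
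$\tau$ of the language of $\Omega_K$, in which a number is represented by a pair
of elements.
\begin{itemize}
\item The domain is $\delta(x,y):=\df_m(x,y;\vec q,e,e')$, and the quantifiers
are relativized to $\delta$.
\item Zero is $(z_1,z_2)$, and the successor of $(x,y)$ is $(x\to y,\,x\vee y)$.
\item Identity is $=_d$ in both components.
\item A predicate $C$ of arity $k$ becomes
$\df_m(x_1,y_1,\dots,x_k,y_k;\vec q,e_C,e'_C)$.
\end{itemize}
All these formulas are quantifier-free. Let ${\sf good}$ be the conjunction of
$\delta(z_1,z_2)$, of the statement that $\delta$ is closed under the successor,
and of $\Omega_K^\tau$. This is a universal formula in the parameters. We let
$\theta^\dagger$ say that there are parameters for which both ${\sf good}$ and
$\theta^\tau$ hold.

Suppose $\theta$ is $\exists_n$, with $n\geq 2$. We can merge the quantifiers over
the parameters with the first block of $\theta^\tau$, and the quantifiers of
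${\sf good}$ with the second block. So $\theta^\dagger$ has an $\exists_n$-form.

Suppose $(\omega,K)\models\theta$. We apply Corollary~\ref{relations}(ii) to
$\mathfrak R$ and obtain values for $\vec q$ and an embedding $h$. We take
$(z_1,z_2):=(h(v_0),h(u_0))$. By Lemma~\ref{ladder}, the recursive map
$n\mapsto(v_n,u_n)$ is injective. It sends $\omega$, and each of the relations of
Lemma~\ref{standard}(a), to an r.e.\ relation on $\mathfrak R$. We choose $e,e'$
and the $e_C,e'_C$ so that they define the $h$-images of these relations. Since
$h$ is injective and preserves $\to$ and $\vee$, the structure defined by $\tau$
is isomorphic to the one of Lemma~\ref{standard}(a). So ${\sf good}$ and
$\theta^\tau$ hold.

Conversely, suppose that some parameters satisfy ${\sf good}$ and $\theta^\tau$.
The relation $=_d$ is a congruence of $\Lin_T$. So, by
Corollary~\ref{relations}(i), the translation $\tau$ defines an r.e.\ structure,
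whose codes are the pairs of sentences that satisfy $\delta$. This structure
satisfies $\Omega_K$ and $\theta$. By Lemma~\ref{standard}(b), sending $n$ to the
value of $\underline n$ gives a surjection from $\omega$ onto the structure, which
preserves and reflects $K$. Such a map preserves and reflects the truth of
$K$-sentences. Hence, $(\omega,K)\models\theta$.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a Smory\'nski theory, for example $\HA$, $\HA+\MP$ or
$\HA+\RFN(\HA)$.
\begin{enumerate}[i.]
\item For each $n\geq 2$, the set of $\exists_n$-sentences that are true in
$\Lin_T$ is $\Sigma^0_{n+1}$-complete, and the set of $\forall_n$-sentences that
are true in $\Lin_T$ is $\Pi^0_{n+1}$-complete.
\item The first-order theory of $\Lin_T$ is many-one equivalent to true
first-order arithmetic.
\end{enumerate}
\end{theorem}

\begin{proof}
Since equality in $\Lin_T$ is r.e., the satisfaction of quantifier-free formulas
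is recursive in $\varnothing'$. So the $\exists_n$-theory is $\Sigma^0_{n+1}$,
uniformly in $n$. This gives the upper bounds in (i) and (ii).

Let $X$ be a $\Sigma^0_{n+1}$-complete set. There is an r.e.\ relation $K$ such
that, for all $a$,
\[
a\in X\quad\text{iff}\quad
\begin{cases}
\exists x_1\forall x_2\dots\forall x_n\;K(a,x_1,\dots,x_n), & \text{if $n$ is even,}\\
\exists x_1\forall x_2\dots\exists x_n\;\neg K(a,x_1,\dots,x_n), & \text{if $n$ is odd.}
\end{cases}
\]
For each $a$, the right-hand side is an $\exists_n$ $K$-sentence. So, for
$n\geq 2$, Lemma~\ref{reduction} reduces $X$ to the $\exists_n$-theory of
$\Lin_T$. The result for $\forall_n$ follows by taking negations. This proves (i).

Every arithmetical sentence can be effectively rewritten as a $K$-sentence, for an
r.e.\ relation $K$ whose index we can compute. So Lemma~\ref{reduction} also
reduces true arithmetic to the theory of $\Lin_T$. This proves (ii).
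\end{proof}

\begin{corollary}
The $\forall\exists$-theory of $\Lin_\HA$ is $\Pi^0_3$-complete. In particular, it
is undecidable, and it does not follow from any r.e.\ set of sentences that are
true in $\Lin_\HA$.
\end{corollary}

\begin{remark}
For fixed $n$, the relation $K$ in the proof of (i) is fixed, and only the terms
that represent the numeral $\underline a$ vary. So there are fixed $k$ and $l$ for
which the $\forall^k\exists^l$-theory of $\Lin_T$ is already $\Pi^0_3$-complete.
\end{remark}

\begin{remark}
The restriction to $n\geq 2$ is necessary. A $\forall_1$-sentence is equivalent to
a conjunction of sentences of the form: for all $\vec p$, if $\phi=\top$, then
$\psi_1=\top$ or \dots\ or $\psi_k=\top$. Since $\HA$ is consistent and has the
disjunction property, such a sentence holds in $\Lin_\HA$ iff the rule
$\phi\,/\,\psi_1\vee\dots\vee\psi_k$ is admissible for $\HA$. By \cite{vis99}, the
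admissible propositional rules of $\HA$ are those of intuitionistic propositional
logic. By \cite{ryb84}, these form a decidable set.
\end{remark}

\begin{question}
Our gluing argument needs a theory that is true in $\mathbb N$. Does
Theorem~\ref{main} also hold for $\HA$ with the Extended Church's Thesis, or for
$\HA^\ast$?
\end{question}

\begin{question}
The sentences $\theta^\dagger$ have the same truth value for all Smory\'nski
theories, so they do not tell the algebras of these theories apart. Diagonalizable
algebras can be distinguished by rates of growth, see \cite{sha93} and
\cite{kol24}. Are $\Lin_\HA$ and $\Lin_{\HA+\RFN(\HA)}$ elementarily equivalent?
\end{question}

\end{document}
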